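\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\rr}{\mathsf r}
\newcommand{\und}{\quad\mbox{and}\quad}

\title[A short proof of a sharp Pollard theorem]{A short proof of a sharp Pollard theorem in general abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kneser-type extension of Pollard's Theorem due to Grynkiewicz and Wang. Let $A$ and $B$ be finite subsets of an abelian group with $|A|,\,|B|\ge t$, and write $A+_iB$ for the set of sums that are represented at least $i$ times. We show that if
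\[
\sum_{i=1}^t|A+_iB|<t|A|+t|B|-\frac98t^2,
\]
then deleting at most $t-1$ elements from $A$ and $B$ leaves sets $A'$ and $B'$ with $A'+_tB'=A'+B'=A+_tB$, and we recover the other conclusions of Grynkiewicz and Wang as well. Their hypothesis has $-\frac43t^2+\frac23t$ in place of $-\frac98t^2$ and implies ours, which is best possible for every $t\ge2$. The only result used without proof is Kneser's Theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic Notation and Concepts}

Throughout, $G$ is an additively written abelian group. For finite $A,\,B\subseteq G$, we write $A\pm B:=\{a\pm b:\ a\in A,\ b\in B\}$. A \emph{representation} of $g\in G$ is a pair $(a,b)\in A\times B$ with $a+b=g$. The number of these is
\[
\rr_{A,B}(g):=|A\cap(g-B)|.
\]
For an integer $t\ge1$, the \emph{$t$-popular sumset} is
\[
A+_tB:=\{g\in G:\ \rr_{A,B}(g)\ge t\},
\]
so that $\sum_{i=1}^t|A+_iB|=\sum_{g\in G}\min\{t,\ \rr_{A,B}(g)\}$. The subgroup $\mathsf H(A):=\{g\in G:\ g+A=A\}$ is the \emph{stabilizer} of $A$, and $C_n$ denotes the cyclic group of order $n$.

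\subsection{Classical Theorems}

Our one external tool is Kneser's inequality $|A+B|\ge|A+H|+|B+H|-|H|$, which we rearrange as follows.

\begin{theorem}[Kneser's Theorem \cite{Kne,Gry2}]\label{kneser}
Let $A,\,B\subseteq G$ be finite and nonempty. Put $H=\mathsf H(A+B)$ and $\rho=|(A+H)\setminus A|+|(B+H)\setminus B|$. Then
\[
|A|+|B|-|A+B|\le|H|-\rho.
\]
\end{theorem}

Until the last step of the proof, we need only the following well-known consequence.

\begin{proposition}[Kemperman--Scherk \cite{Kem,Sch}]\label{ks}
If $A,\,B\subseteq G$ are finite and $g\in A+B$, then $\rr_{A,B}(g)\ge|A|+|B|-|A+B|$.
\end{proposition}

\begin{proof}
Let $(a,b)$ be a representation of $g$, and take $H$ and $\rho$ as in Theorem \ref{kneser}. At most $\rho$ of the pairs $(a+h,\ b-h)$ with $h\in H$ lie outside $A\times B$. Hence $\rr_{A,B}(g)\ge|H|-\rho$, and Theorem \ref{kneser} applies.
\end{proof}

In groups of prime order, Kneser's Theorem is the Cauchy--Davenport Theorem, which Pollard extended to popular sums.

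\begin{theorem}[Pollard's Theorem \cite{Pol}]
If $p$ is prime and $A,\,B\subseteq C_p$ satisfy $|A|,\,|B|\ge t\ge1$, then
\[
\sum_{i=1}^t|A+_iB|\ge t\cdot\min\{p,\ |A|+|B|-t\}.
\]
\end{theorem}

\subsection{Pollard's Theorem in General Abelian Groups}

Pollard's bound can fail once $G$ has nontrivial finite proper subgroups. Green and Ruzsa \cite{GR}, and then Hamidoune and Serra \cite{HS}, bounded the size of the failure in terms of the order of a subgroup. Grynkiewicz \cite{Gry1,Gry2} proved a structural result: if $\sum_{i=1}^t|A+_iB|<t|A|+t|B|-2t^2+3t-2$, then $A+_tB$ is the ordinary sumset of two large subsets of $A$ and $B$. Grynkiewicz and Wang recently obtained this structure in a wider range.

\begin{theorem}[Grynkiewicz and Wang {\cite[Theorem 1.8]{GW}}]\label{gw}
Let $t\ge2$ be an integer, and let $A,\,B\subseteq G$ be finite with $|A|,\,|B|\ge t$. Suppose that
\begin{equation}\label{gwhyp}
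\sum_{i=1}^t|A+_iB|<t|A|+t|B|+\Bigl\lceil-\frac43t^2+\frac23t\Bigr\rceil.
\end{equation}
Then some $A'\subseteq A$ and $B'\subseteq B$ satisfy
\begin{gather}
\ell:=|A\setminus A'|+|B\setminus B'|\le t-1\und A'+_tB'=A'+B'=A+_tB,\label{c1}\\
|A'|,\,|B'|\ge t+1\und|A'+B'|<|A'|+|B'|-t,\label{c2}\\
\sum_{i=1}^t|A+_iB|\ge t|A|+t|B|-t^2-(t-\ell)(|H|-\rho-t)\ge t|A|+t|B|-t|H|.\label{c3}
\end{gather}
Here $H=\mathsf H(A+_tB)$ and $\rho=|(A'+H)\setminus A'|+|(B'+H)\setminus B'|$.
\end{theorem}

The proof in \cite{GW} is a fourfold induction with Grynkiewicz's theorem as its base. It passes through five claims and three cases, the last of which is a further five to six pages taken from \cite{Gry2}. Our purpose is to give a complete proof in about two pages. The same argument works under a weaker hypothesis.

\begin{theorem}\label{main}
Let $t\ge1$ be an integer, and let $A,\,B\subseteq G$ be finite with $|A|,\,|B|\ge t$. Suppose that
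\begin{equation}\label{hyp}
\sum_{i=1}^t|A+_iB|<t|A|+t|B|-\frac98t^2.
\end{equation}
Then some $A'\subseteq A$ and $B'\subseteq B$ satisfy \eqref{c1}, \eqref{c2} and \eqref{c3}.
\end{theorem}

Theorem \ref{main} contains Theorem \ref{gw}. Indeed, \eqref{gwhyp} says that the integer $t|A|+t|B|-\sum_{i=1}^t|A+_iB|$ exceeds $\frac43t^2-\frac23t$. The latter is at least $\frac98t^2$ when $t\ge4$. For $t=2$ and $t=3$, the integer is at least $5>\frac92$ and at least $11>\frac{81}8$, respectively.

The threshold \eqref{hyp} was predicted in \cite{GW} as a consequence of a broader conjecture, which we do not address. In Section \ref{sec-opt}, we check that an example of Grynkiewicz makes it optimal for every $t\ge2$.

\section{Proof of the Main Result}

We replace $A+_tB$ by an arbitrary finite set $X$, which removes $t$ from the problem. A \emph{triple} $(A,B,X)$ consists of three finite, possibly empty, subsets of $G$. Its \emph{deficiency} is
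\[
d:=|A|+|B|-|X|.
\]
To a triple we attach a hypergraph whose three vertex classes are disjoint copies of $A$, $B$ and $G\setminus X$. It has one edge $(a,\,b,\,a+b)$ for each $(a,b)\in A\times B$ with $a+b\notin X$. Thus the vertices $a\in A$, $b\in B$ and $g\in G\setminus X$ have degrees
\[
\deg_A(a)=|(a+B)\setminus X|,\qquad\deg_B(b)=|(A+b)\setminus X|\und\rr_{A,B}(g).
\]
A \emph{cover} is a set of vertices meeting every edge. Let $N$ be the number of edges, and let $\tau$ be the minimum size of a cover. The class $B$ is a cover, so $\tau\le|B|$.

To \emph{delete} a vertex is to remove it from $A$, remove it from $B$, or add it to $X$, according to its class. This lowers $d$ by one and removes exactly the edges through that vertex.

\begin{proposition}\label{cover}
In any triple, each vertex of a minimum cover has degree at least $d-\tau$. Moreover, $N\ge\tau(d-\tau)$.
\end{proposition}

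\begin{proof}
Deleting a minimum cover $V$ leaves a triple $(A',B',X')$ with
\[
A'+B'\subseteq X'\und|A'|+|B'|-|X'|=d-\tau.
\]
For $v\in V$, let $n_v$ count the edges that meet $V$ in $v$ alone. Minimality gives $n_v\ge1$. Both assertions follow once we show that $n_v\ge d-\tau$.

If $v$ is in the class $G\setminus X$, then $n_v=\rr_{A',B'}(v)$. Proposition \ref{ks} then gives $n_v\ge|A'|+|B'|-|A'+B'|\ge d-\tau$.

If $v$ is in the class $A$, then $n_v=|(v+B')\setminus X'|$. An element of the nonempty set $(v+B')\setminus X'$ has exactly one representation in $(A'\cup\{v\})+B'$. So, by Proposition \ref{ks},
\[
|X'|+n_v\ge|(A'\cup\{v\})+B'|\ge|A'|+|B'|,
\]
and again $n_v\ge d-\tau$. The class $B$ is symmetric.
\end{proof}

The whole induction is contained in the next statement.

\begin{proposition}\label{removal}
If a triple has $d>0$ and $N<\frac29d^2$, then $\tau<\frac13d$.
\end{proposition}

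Here is the idea. When $\tau<\frac13d$, Proposition \ref{cover} puts a vertex of degree greater than $\frac23d$ on every edge. A minimal counterexample has no such vertex at all. We can therefore reach a contradiction from any Dyson Transform that shrinks $B$ and retains one edge whose three degrees are small. No structure has to be carried back from the transformed sets to the original ones, which is the task that occupies the case analysis of \cite{GW}.

Several ingredients are borrowed. The effect of the Dyson Transform on $\rr_{A,B}$ goes back to Pollard \cite{Pol}, and choosing the transform so that a given sum survives is familiar from the classical proofs of Proposition \ref{ks}. Discarding elements of large degree, and counting unpopular representations as edges, come from \cite{Gry1,GW}. Proposition \ref{cover} and its use in deriving \eqref{c3} adapt the count in \cite[Step 1]{Gry1}. Treating $G\setminus X$ on the same footing as $A$ and $B$ follows the trios of Boothby, DeVos and Montejano \cite{BDM}, and the averaging over $\theta$ below is the standard rounding of a fractional cover in a bipartite graph. Finally, Proposition \ref{removal} has the form of Green's arithmetic removal lemma \cite{Gre}, which Shao \cite{Sha} applied to restricted sumsets, though we use neither result.

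\begin{proof}[Proof of Proposition \ref{removal}]
Let $(A,B,X)$ be a counterexample with $d+|B|$ minimal, and put $m:=\frac23d$. Proposition \ref{cover} gives $\tau(d-\tau)<\frac29d^2$, which rules out $\frac13d\le\tau\le\frac23d$. Hence
\begin{equation}\label{big}
|B|\ge\tau>m.
\end{equation}
In particular $N\ge1$, and so $d\ge3$.

\begin{claim}\label{claimA}
Every vertex has degree at most $m$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claimA}]
Suppose that $v$ has larger degree. Deleting $v$ leaves a triple of deficiency $d-1>0$ with fewer than $\frac29d^2-\frac23d<\frac29(d-1)^2$ edges. By minimality, this triple has a cover of size less than $\frac13(d-1)$. Adjoining $v$ to it gives $\tau<\frac13(d+2)\le m$, contrary to \eqref{big}.
\end{proof}

\begin{claim}\label{claimB}
If $a\in A$ and $b\in B$ satisfy $\deg_A(a)+\deg_B(b)\le m$, then $a+B\subseteq A+b$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claimB}]
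We first treat the case $\deg_A(a)+\deg_B(b)>0$. Suppose that $a+B\nsubseteq A+b$. Put $z=a-b$ and form the Dyson Transform
\[
A^*:=A\cup(B+z),\qquad B^*:=B\cap(A-z).
\]
Then $b\in B^*\subsetneq B$ and $|A^*|+|B^*|=|A|+|B|$. Map $(u,v)\in A^*\times B^*$ to itself if $u\in A$, and to $(v+z,\ u-z)\in A\times(B\setminus B^*)$ otherwise. This is a sum-preserving injection into $A\times B$, so $\rr_{A^*,B^*}\le\rr_{A,B}$ everywhere.

Thus $(A^*,B^*,X)$ has deficiency $d$ and at most $N$ edges. Since $|B^*|<|B|$, minimality shows that its minimum covers have size less than $\frac13d$. By Proposition \ref{cover}, each of its edges therefore contains a vertex of degree greater than $m$.

On the other hand, the degrees in $(A^*,B^*,X)$ obey the following bounds.
\begin{itemize}
\item Each $g\in G\setminus X$ has degree $\rr_{A^*,B^*}(g)\le\rr_{A,B}(g)\le m$, by Claim \ref{claimA}.
\item Each $u\in A^*$ has degree at most $m$, also by Claim \ref{claimA}. Indeed, $u+B^*\subseteq u+B$ if $u\in A$, while $u+B^*\subseteq A+(u-z)$ if $u-z\in B$.
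\item The vertex $b\in B^*$ has degree at least $1$ and at most $\deg_A(a)+\deg_B(b)\le m$, because $A^*+b=(A+b)\cup(a+B)$.
\end{itemize}
So there is an edge through $b\in B^*$, and all three of its vertices have degree at most $m$. This contradiction settles the first case.

It remains to see that $\deg_B(b)=0$ cannot occur. As $N\ge1$, some $a_1\in A$ has $0<\deg_A(a_1)\le m$. If $\deg_B(b)=0$, then the first case gives $a_1+B\subseteq A+b\subseteq X$, contrary to $\deg_A(a_1)>0$.
\end{proof}

For real $\theta$ with $0\le\theta\le m$, let
\[
A_\theta:=\{a\in A:\ \deg_A(a)\le\theta\}\und B_\theta:=\{b\in B:\ \deg_B(b)\le m-\theta\}.
\]
By Claim \ref{claimA},
\[
\int_0^m\bigl(|A\setminus A_\theta|+|B\setminus B_\theta|\bigr)\,\mathrm d\theta=\sum_{a\in A}\deg_A(a)+\sum_{b\in B}\deg_B(b)=2N<m^2.
\]
We can therefore fix $\theta$ with
\begin{equation}\label{few}
|A\setminus A_\theta|+|B\setminus B_\theta|<m.
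\end{equation}
Claim \ref{claimB} applies to every pair in $A_\theta\times B_\theta$, whence
\begin{equation}\label{inside}
A_\theta-B_\theta+B\subseteq A.
\end{equation}

By \eqref{big}, the vertices counted in \eqref{few} do not form a cover. So there are $a\in A_\theta$ and $b\in B_\theta$ with $g:=a+b\notin X$. Since $\rr_{A,B}(g)\le m<|B|$, some $b'\in B$ has $g-b'\notin A$. Now the two sets
\[
g-B_\theta\und A_\theta-b+b'
\]
lie in $A$, by \eqref{inside}. They are disjoint: if $g-b_0=a_0-b+b'$ with $a_0\in A_\theta$ and $b_0\in B_\theta$, then $g-b'=a_0-b+b_0$ would lie in $A$, again by \eqref{inside}. Hence $|B_\theta|\le|A\setminus A_\theta|$, and \eqref{few} yields $|B|<m$. This contradicts \eqref{big}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the triple $(A,B,X)$ with $X=A+_tB$. We have
\begin{equation}\label{identity}
\sum_{i=1}^t|A+_iB|=t|X|+N=t|A|+t|B|-(td-N).
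\end{equation}
Thus \eqref{hyp} reads
\[
N<td-\frac98t^2=\frac29d^2-\frac98\Bigl(t-\frac49d\Bigr)^2.
\]
It follows that $d>0$ and $N<\frac29d^2$, so $\tau<\frac13d$ by Proposition \ref{removal}. By \eqref{hyp} and Proposition \ref{cover},
\begin{equation}\label{product}
t^2<td-N\le td-\tau(d-\tau)=t^2+(t-\tau)(d-\tau-t).
\end{equation}
The numbers $t-\tau$ and $d-\tau-t$ have positive product, and their sum $d-2\tau$ is positive. Hence both are positive, that is,
\[
\tau<t<d-\tau.
\]

By Proposition \ref{cover}, the vertices of a minimum cover have degree greater than $t$. Those in the class $G\setminus X$ have degree less than $t$, so the cover lies in the classes $A$ and $B$. Deleting it leaves $A'\subseteq A$ and $B'\subseteq B$ with $A'+B'\subseteq X$ and $\ell=\tau\le t-1$. These sets are nonempty because $|A|,\,|B|\ge t$.

Each $x\in X$ has at least $t$ representations, and each of the $\ell<t$ deletions destroys at most one of them. So $A'+B'=X$, and
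\[
|A'|+|B'|-|A'+B'|=d-\ell>t.
\]
Proposition \ref{ks} now gives $\rr_{A',B'}(x)\ge t+1$ for all $x\in A'+B'$. Therefore $A'+_tB'=A'+B'$ and $|A'|,\,|B'|\ge t+1$, which proves \eqref{c1} and \eqref{c2}.

Finally, Theorem \ref{kneser} applied to $A'$ and $B'$ gives $|H|-\rho\ge d-\ell>t$. From \eqref{product}, we obtain
\[
td-N\le t^2+(t-\ell)(|H|-\rho-t)\le t^2+t(|H|-t)=t|H|.
\]
In view of \eqref{identity}, this is \eqref{c3}.
\end{proof}

\subsection{Optimality of the Hypothesis}\label{sec-opt}

The following is a special case of \cite[Example 1]{Gry1}. Given $t\ge2$, let $h=\lfloor(3t+1)/4\rfloor$, so that $h<t\le2h$ and $|h-\frac34t|\le\frac12$. Take $G=\Z\times C_h$ and $A=B=\{0,1\}\times C_h$. The elements of $\{0,2\}\times C_h$ have $h$ representations each, and those of $\{1\}\times C_h$ have $2h$. Hence
\[
t|A|+t|B|-\sum_{i=1}^t|A+_iB|=3th-2h^2=\frac98t^2-2\Bigl(h-\frac34t\Bigr)^2=\Bigl\lfloor\frac98t^2\Bigr\rfloor.
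\]
If $A'+B'=A+_tB=\{1\}\times C_h$, then each of $A'$ and $B'$ lies in a single coset of $\{0\}\times C_h$. This forces $\ell\ge2h\ge t$, so \eqref{c1} cannot hold. The conclusion of Theorem \ref{main} can therefore fail at the first integer value of $\sum_{i=1}^t|A+_iB|$ that \eqref{hyp} excludes.

\end{document}
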